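\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Oalm}{\Omega_\alpha(\ell,m)}
\newcommand{\Calm}{C_\alpha(\ell,m)}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Low weights and higher weights of Schubert codes]{Low Weight Codewords and Higher Weights of Schubert and Grassmann Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $q$ and $\alpha$, we classify the codewords of the Schubert code $\Calm$ of weight at most $q^{\delta}+q^{\delta-2}+q^{\delta-3}-q^{\delta-5}$, where $q^\delta$ is the minimum distance. We also find the second minimum weight of every Schubert code, and we describe and count the codewords attaining it. These results contain the theorems of Khaneja and Singh on minimum Schubert codewords and second minimum Grassmann codewords. By the same method, we prove that all higher weights of Schubert codes are computed by Schubert unions. For Grassmann codes, this settles a conjecture of Hansen, Johnsen and Ranestad.
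\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $m$ over the finite field $\Fq$, and let $G(\ell,V)$ be the Grassmannian of its $\ell$-dimensional subspaces. Evaluating linear combinations of Pl\"ucker coordinates on $G(\ell,V)$ produces the Grassmann code $C(\ell,m)$. Nogin \cite{N1} showed that its minimum distance is $q^{\ell(m-\ell)}$ and that the minimum is attained exactly by the decomposable forms. The weight spectrum is known for $C(2,m)$ \cite{N1}, $C(3,6)$ \cite{N2} and $C(3,7)$ \cite{KP}. For general $\ell$ and $m$, the second minimum weight was found by Datta and Dutta \cite{DD}. Some initial and terminal higher weights appear in \cite{N1,HJR,GPP}. Hansen, Johnsen and Ranestad \cite[Conj.~5.4]{HJR} conjectured that every higher weight of $C(\ell,m)$ is computed by a union of Schubert varieties. The case $\ell=2$ was proved by Ghorpade, Johnsen, Patil and Pillai \cite{GJPP}, building on Patil's thesis.

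Restriction to a Schubert variety $\Oalm$ gives the Schubert code $\Calm$ of Ghorpade and Lachaud \cite{GL}. Xiang \cite{X} proved that its minimum distance is $q^\delta$, where $\delta=\dim\Oalm$, and Pi\~nero and Singh \cite{PS} studied its weight spectrum for $\ell=2$. Ghorpade and Singh \cite{GS} conjectured that the minimum weight codewords are the Schubert decomposable ones. Datta, Dutta and Johnsen \cite{DDJ} obtained this for large $q$. Khaneja and Singh \cite{KS} then proved it for all $q$, and deduced a classification of the second minimum weight codewords of $C(\ell,m)$.

In this paper, we extend both classifications of \cite{KS}. Put
$$
\tau=1+q^{-2}+q^{-3}-q^{-5}.
$$
We list all codewords of $\Calm$ of weight at most $\tau q^\delta$ (Theorems \ref{grass} and \ref{low}). For Grassmann codes, those below this bound are products of a decomposable form and a divided power of a $2$-form, and their weights are among the numbers
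$$
q^{\delta}\gb{\lambda+\mu}{\lambda}_{q^{-2}},\qquad 0\le 2\lambda\le\ell,\quad 0\le 2\mu\le m-\ell .
$$
When $q\ge3$, all these numbers lie below the bound. The first two weights correspond to $\lambda\mu=0$ and $\lambda=\mu=1$. For Schubert codes that are not simplex codes, we show that the second minimum weight is
$$
q^\delta+q^{\delta-2},\qquad q^\delta+q^{\delta-1}-q^{\delta-c}\qquad\text{or}\qquad q^\delta+q^{\delta-1},
$$
where the case and the integer $c$ are read off from $\alpha$. We classify and count the corresponding codewords (Theorems \ref{second} and \ref{count}). We also prove the conjecture of Hansen, Johnsen and Ranestad, for all Schubert codes (Theorem \ref{higher}).

The common tool is that a coordinate degeneration never decreases the number of rational points of a linear section of the Grassmannian. Decompositions of the Grassmannian relative to a hyperplane of $V$, related to the one we use, appear in \cite{DD,DDJ}. We also use the shifting operation of Erd\H{o}s, Ko and Rado \cite{EKR}, whose interpretation as a degeneration is known from \cite{Kn,BGW}. The analogue of Theorem \ref{higher} for Krull dimension was obtained in \cite{HJR} from Borel's fixed point theorem.

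The paper is organized as follows. Section 2 fixes notation. Section 3 contains the degeneration lemma and the theorem on higher weights. Section 4 reduces the low weight codewords of Schubert codes to those of Grassmann codes, which are classified in Section 5. In Section 6, we combine these results and carry out the enumeration.

\section{Preliminaries}

Throughout, $t=1/q$. Fix a basis $e_1,\dots,e_m$ of $V$ with dual basis $x_1,\dots,x_m$. We index codewords by \emph{forms} $f\in\bigwedge^\ell V^*$. The usual isomorphism with $\bigwedge^{m-\ell}V$ preserves decomposability. Let $I(\ell,m)$ be the set of increasing $\ell$-tuples in $\{1,\dots,m\}$, also viewed as subsets. It carries the componentwise (Bruhat) order, whose covering relations replace an entry $i$ by $i+1$. For $\beta\in I(\ell,m)$, put $\delta(\beta)=\sum_i(\beta_i-i)$ and call $x_\beta=x_{\beta_1}\wedge\dots\wedge x_{\beta_\ell}$ a \emph{monomial}. For a space $D$ of forms, $Z(D)\subseteq G(\ell,V)$ is its set of common zeros. The \emph{duality} $L\mapsto L^\perp$ identifies $G(\ell,V)$ with $G(m-\ell,V^*)$, and it identifies $x_\beta$ with the complementary monomial up to sign.

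The Schubert cell of $\beta$ consists of the subspaces having a basis whose last nonzero coordinates are in the positions $\beta$. It has $q^{\delta(\beta)}$ points. On it $x_\beta$ never vanishes, while $x_\gamma=0$ unless $\gamma\le\beta$. For a lower set $\cI\subseteq I(\ell,m)$, the \emph{Schubert union} $\Omega_\cI$ is the union of the cells indexed by $\cI$. Thus $\Omega_\cI=Z(N)$, where
$$
N=\langle x_\beta:\beta\notin\cI\rangle
$$
is the space of forms vanishing on $\Omega_\cI$. Both are preserved by the upper triangular group, which contains the substitutions $x_u\mapsto x_u+\sum_{v>u}c_{uv}x_v$. Evaluation on $\Omega_\cI$ gives a code $C_\cI\cong\bigwedge^\ell V^*/N$ with higher weights
\begin{equation}\label{dr}
d_r(C_\cI)=|\Omega_\cI|-\max\{|Z(D)|: D\supseteq N,\ \dim D/N=r\}.
\end{equation}
The choice $\cI=\{\beta:\beta\le\alpha\}$ gives $\Oalm$ and $\Calm$. In this case we write $\delta=\delta(\alpha)$ and define the \emph{normalized weight}
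$$
w(f)=q^{-\delta}\wt(f).
$$
We represent each codeword by the unique form in which no monomial of $N$ occurs.

A point with $x_\beta\neq0$ has a unique basis $e_u+\sum_{v\notin\beta}M_{uv}e_v$, $u\in\beta$. In this \emph{chart}, $x_\gamma/x_\beta$ is, up to sign, the minor of $M$ with rows $\beta\setminus\gamma$ and columns $\gamma\setminus\beta$. We call $|\beta\setminus\gamma|$ the \emph{distance} between $\beta$ and $\gamma$.

\begin{remark}\label{normal}
Let $x_\gamma$ occur in $f$. A substitution $x_u\mapsto x_u+\sum_{v\notin\gamma}c_{uv}x_v$ ($u\in\gamma$) adds to each monomial only monomials farther from $\gamma$. Hence exactly one such substitution removes from $f$ all monomials at distance one. It depends only on the coefficients at distance at most one, and $c_{uv}\ne0$ only if the monomial indexed by $(\gamma\setminus\{u\})\cup\{v\}$ occurs in $f$.
\end{remark}

For Schubert codes, we exclude the case of a single point. We may then assume $\alpha_1>1$ and $\alpha_\ell=m$, by passing to a quotient of a subspace of $V$. Divide $\{1,\dots,m\}$ into successive intervals $J_1,\dots,J_s$, where $J_j$ consists of $a_j\ge1$ integers outside $\alpha$ followed by $b_j\ge1$ integers in $\alpha$. Put
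$$
n_j=\max J_j,\quad p_j=b_1+\dots+b_j,\quad W_j=\langle e_1,\dots,e_{n_j}\rangle,\quad Q_j=W_j/W_{j-1},
$$
with $W_0=0$. Then $\Oalm=\{L:\dim(L\cap W_j)\ge p_j\text{ for all }j\}$, and $s=1$ gives the Grassmannian. Let $P$ be the stabilizer of the flag $(W_j)$. Two codewords are \emph{equivalent} if one is a nonzero multiple of a $P$-translate of the other. The Schubert decomposable codewords of \cite{GS} are those equivalent to $x_\alpha$.

The \emph{defect} of $\gamma\in I(\ell,m)$ is the vector $\epsilon(\gamma)\in\mathbb Z^{s-1}$ with entries
$$
\epsilon_j=|\gamma\cap\{1,\dots,n_j\}|-p_j .
$$
It is order reversing, and $\gamma\le\alpha$ if and only if $\epsilon(\gamma)\ge0$. A vector $\epsilon\geq 0$ is a defect exactly when $-b_j\le\epsilon_j-\epsilon_{j-1}\le a_j$ for $1\le j\le s$, where $\epsilon_0=\epsilon_s=0$. In particular, the unit vectors $\mathbf u_j$ and their sums without repetition are defects. Monomials with the same defect are equivalent. Let $\gamma(\epsilon)$ be the index of defect $\epsilon$ that uses the last integers of each $J_j$, and put $x_{[\epsilon]}=x_{\gamma(\epsilon)}$. Then $\epsilon\ge\epsilon'$ implies $\gamma(\epsilon)\le\gamma(\epsilon')$.

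A nonzero $y\in V^*$ is a \emph{linear factor} of $f$ if $y\wedge f=0$. A form is \emph{split} if it equals
$$
y_1\wedge\dots\wedge y_{\ell-3}\wedge(z_1\wedge z_2\wedge z_3+z_4\wedge z_5\wedge z_6)
$$
for independent linear forms $y_i,z_j$. We shall use the following part of Nogin's determination of the spectrum of $C(3,6)$ \cite{N2}; see also \cite{KP}.

\begin{theorem}\label{nogin}
A $3$-form on $\Fq^6$ without a linear factor has weight at least $q^9+q^7+q^6-q^4=\tau q^9$ in $C(3,6)$. Equality holds exactly for the split forms.
\end{theorem}

\section{Higher Weights of Schubert Codes}

For $1\le i\le m$, let $\pi_i$ be the projection that deletes the monomials involving $x_i$, and let $\pi_i'=1-\pi_i$. For a space $D$ of forms, put
$$
D^{(i)}=\pi_i(D)\oplus(D\cap\ker\pi_i).
$$
This space has the same dimension as $D$ and contains every monomial lying in $D$.

\begin{lemma}\label{degen}
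Let $H=\ker x_i$.
\begin{enumerate}
\item[(i)] For every space $D$ of forms, $|Z(D)|\le|Z(D^{(i)})|$.
\item[(ii)] Let weights be counted on the zero set $X$ of some set of monomials. Then $\wt(f)\ge\wt(\pi_if)$ and $\wt(f)\ge\wt(\pi_i'f)$. The first inequality is strict if there is $L'\in G(\ell-1,H)$ such that $L'+\langle e_i\rangle$ is a point of $X$ where $f\neq0$, while $\pi_if$ vanishes at all points of $X$ containing $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $G(\ell,H)$ we have $f=\pi_if$ and $\pi_i'f=0$. So this part of the Grassmannian contributes equally to the two sides of (i) and of the first inequality in (ii). Its complement is the disjoint union of the sets
$$
S(L')=\{L'+\langle e_i+v\rangle: v\in H/L'\},\qquad L'\in G(\ell-1,H).
$$
After fixing a basis of $L'$, a form $f$ becomes an affine function of $v$ on $S(L')$, with linear part $\pi_if$ and constant term $\pi_i'f$.

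Suppose that $Z(D)$ meets $S(L')$. The forms in $D\cap\ker\pi_i$ are constant on $S(L')$, so they vanish on it. Thus $Z(D)\cap S(L')$ is the solution set of a consistent linear system, and $Z(D^{(i)})\cap S(L')$ is the solution set of the associated homogeneous system. These have the same size, which proves (i).

Every monomial is constant or linear on $S(L')$. Hence $X\cap S(L')$ is empty or is a linear subspace of $H/L'$. If $\pi_if$ is not identically zero on it, then $f$ and $\pi_if$ have equally many zeros there. Otherwise $\pi_if$ contributes nothing to the weight, and $f$ is constant there. This proves the assertions about $\pi_i$. The one about $\pi_i'$ follows by duality.
\end{proof}

\begin{theorem}\label{higher}
For every lower set $\cI\subseteq I(\ell,m)$, every $q$ and $1\le r\le|\cI|$,
$$
d_r(C_\cI)=\min_{\mathcal J}\sum_{\beta\in\cI\setminus\mathcal J}q^{\delta(\beta)},
$$
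where $\mathcal J$ runs over the lower sets contained in $\cI$ with $|\mathcal J|=|\cI|-r$. In particular, all higher weights of $C(\ell,m)$ and of $\Calm$ are computed by Schubert unions.
\end{theorem}

\begin{proof}
Call $D$ optimal if it attains the maximum in \eqref{dr}. By Lemma \ref{degen}, if $D$ is optimal then so is $D^{(i)}$. The space $D^{(i)}$ is stable under $\pi_i$. Since the projections commute, it is also stable under each $\pi_j$ that stabilizes $D$. Applying the operation for $i=1,\dots,m$, we obtain an optimal space stable under all $\pi_i$. Such a space is spanned by monomials, because $\prod_{i\notin\beta}\pi_i$ is the projection onto $\langle x_\beta\rangle$.

Among the optimal spaces $D=\langle x_\gamma:\gamma\in\mathcal G\rangle$, choose one with $\sum_{\gamma\in\mathcal G}\delta(\gamma)$ maximal. We claim that $\mathcal G$ is an upper set. Fix $i<m$. When $i\in\gamma$ and $i+1\notin\gamma$, let $\gamma^+$ be obtained by replacing $i$ with $i+1$. Let $\mathcal M$ be the set of such $\gamma\in\mathcal G$ with $\gamma^+\notin\mathcal G$. The substitution $x_i\mapsto x_i+x_{i+1}$ preserves $N$. It takes $D$ to an optimal space $E$ with basis
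$$
x_\gamma+x_{\gamma^+}\quad(\gamma\in\mathcal M),\qquad x_\gamma\quad(\gamma\in\mathcal G\setminus\mathcal M).
$$
The optimal space $E^{(i)}$ is then spanned by the $x_{\gamma^+}$ with $\gamma\in\mathcal M$ and the $x_\gamma$ with $\gamma\in\mathcal G\setminus\mathcal M$. The choice of $\mathcal G$ forces $\mathcal M=\emptyset$, and the claim follows.

The complement $\mathcal J$ of $\mathcal G$ is therefore a lower set in $\cI$ of size $|\cI|-r$, and $Z(D)=\Omega_{\mathcal J}$. Conversely, every such $\mathcal J$ gives a competitor in \eqref{dr}. Counting the points in the cells gives the formula.
\end{proof}

\section{A Reduction for Low Weight Codewords of $\Calm$}

We first compare the weights of the monomials.

\begin{lemma}\label{mono}
The function $\nu(\epsilon)=w(x_{[\epsilon]})$ is strictly increasing on the set of nonnegative defects, ordered componentwise, and $\nu(0)=1$.
\end{lemma}

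\begin{proof}
The support of $x_\alpha$ is the cell of $\alpha$, so $\nu(0)=1$. It remains to consider a covering relation $\gamma=R\cup\{i\}<\gamma'=R\cup\{i+1\}\le\alpha$ that changes the defect, and to prove $\wt(x_\gamma)>\wt(x_{\gamma'})$. Here $i=n_j$ for some $j<s$. The form $f=x_\gamma+x_{\gamma'}$ is equivalent to $x_\gamma$, and $\pi_if=x_{\gamma'}$. We verify the strictness condition of Lemma \ref{degen}.

Put $S=\alpha\setminus\{i\}$. Since $\gamma'\le\alpha$, at least $p_j$ elements of $R$ precede $i$. Hence $R_k=\gamma'_k\le\alpha_k=S_k$ for $k<p_j$, and $R_k\le\gamma'_{k+1}\le\alpha_{k+1}=S_k$ for $k\ge p_j$. Let $L'$ be spanned by the $\ell-1$ vectors $e_{R_k}+e_{S_k}$, where we take just $e_{R_k}$ if $R_k=S_k$. Both $x_i$ and $x_{i+1}$ vanish on $L'$. By triangularity, $x_R(L')\ne0$ and $L'$ lies in the cell of $S$. Thus $L'+\langle e_i\rangle$ is a point of $\Oalm$ where $f\ne0$. Moreover, $\dim(L'\cap W_j)=p_j-1$. So each point of $\Oalm$ containing $L'$ lies in $L'+W_j\subseteq\ker x_{i+1}$, and is a zero of $x_{\gamma'}$.
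\end{proof}

To compute $\nu(\epsilon)$, use the chart of $\gamma(\epsilon)$. Let $M^{(j)}$ be the submatrix of $M$ with row indices at most $n_j$ and column indices greater than $n_j$. The Schubert conditions become $\rank M^{(j)}\le\epsilon_j$. The entries outside all the $M^{(j)}$ are free, and their number is
$$
\delta(\gamma(\epsilon))=\delta-\sum_j\epsilon_j(b_j+a_{j+1}+\epsilon_j-\epsilon_{j-1}).
$$
For $\epsilon=\mathbf u_j$, write $a=a_{j+1}$ and $b=b_j$. The remaining entries vanish, except for a $(b+1)\times(a+1)$ block of rank at most one. Therefore
\begin{equation}\label{hook}
\nu(\mathbf u_j)=t^{a+b+1}\Big(1+\frac{(q^{a+1}-1)(q^{b+1}-1)}{q-1}\Big)=\frac{1-t^{a+1}-t^{b+1}+t^{a+b+1}}{1-t}.
\end{equation}
This increases with $a$ and with $b$. It equals $1+t-t^{a+b}$ if $\min(a,b)=1$. Otherwise it is at least $1+t+t^2-t^3-t^4>1+t$.

\begin{lemma}\label{binom}
Let $\beta,\gamma\le\alpha$ have distance $d\ge2$, and let $c\in\Fq^\times$. Then $w(x_\gamma+cx_\beta)\ge w(x_\gamma)+t^2$.
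\end{lemma}

\begin{proof}
Let $n$ be the number of points of $\Oalm$ where neither monomial vanishes. Rescaling one $e_i$ with $i\in\gamma\setminus\beta$ shows that $x_\gamma/x_\beta$ takes each nonzero value equally often. Hence
$$
\wt(x_\gamma+cx_\beta)=\wt(x_\gamma)+\wt(x_\beta)-\frac{n}{1-t}.
$$

Choose a point of $\Oalm$ uniformly at random in the chart of $\beta$. Let $r_1,\dots,r_d\in\Fq^d$ be the rows of the submatrix with determinant $\pm x_\gamma/x_\beta$. The equations of $\Oalm$ are minors of $M$, and each of them is linear in a given row or does not involve it. So, conditionally on all the other rows of $M$, the vector $r_k$ is uniform on a linear subspace of $\Fq^d$. If $r_1,\dots,r_{k-1}$ are independent, it therefore lies in their span with probability at least $t^{d-k+1}$. It follows that
$$
n\le\wt(x_\beta)\prod_{k=1}^d(1-t^k)\le(1-t)(1-t^2)\wt(x_\beta).
$$
Thus $w(x_\gamma+cx_\beta)\ge w(x_\gamma)+t^2w(x_\beta)$, and $w(x_\beta)\ge1$ by Lemma \ref{mono}.
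\end{proof}

\begin{lemma}\label{gap}
Let $\gamma$ be minimal among the indices of the monomials occurring in a nonzero codeword $f$. Then $f$ is equivalent to $x_\gamma$, or $w(f)\ge w(x_\gamma)+t^2$.
\end{lemma}

\begin{proof}
By minimality of $\gamma$, the substitution of Remark \ref{normal} is upper triangular. After applying it, discarding the terms in $N$ and rescaling, we may assume that $x_\gamma$ has coefficient $1$ and that no monomial at distance one occurs. If $f\ne x_\gamma$, choose another monomial $x_\beta$ of $f$ at the least possible distance from $\gamma$. Apply $\pi_i$ for all $i\notin\beta\cup\gamma$, and $\pi_i'$ for all $i\in\beta\cap\gamma$. Any surviving monomial other than $x_\beta$ is closer to $\gamma$, so the result is $x_\gamma+cx_\beta$ with $c\ne0$. Now use Lemmas \ref{degen} and \ref{binom}.
\end{proof}

Lemmas \ref{mono} and \ref{gap} already show that a nonzero codeword is Schubert decomposable or has weight at least $q^\delta+q^{\delta-2}$. This recovers the first main theorem of \cite{KS}. To go further, let
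$$
T=\textstyle\bigwedge^{b_1}Q_1^*\otimes\dots\otimes\bigwedge^{b_s}Q_s^*
$$
be the subcode spanned by the monomials of defect zero. By a \emph{product} we mean a codeword $f_1\wedge\dots\wedge f_s\in T$ with $0\ne f_j\in\bigwedge^{b_j}Q_j^*$. The normalized weight $w(f_j)$ refers to the Grassmann code on $G(b_j,Q_j)$.

\begin{theorem}\label{reduce}
A product has normalized weight $\prod_jw(f_j)$. Every nonzero codeword of $\Calm$ of weight less than $q^\delta+q^{\delta-1}$ is a product, or is equivalent to $x_{[\epsilon]}$ for some $\epsilon\ne0$.
\end{theorem}

\begin{proof}
If $f\notin T$, we can choose $\gamma$ in Lemma \ref{gap} with nonzero defect. Then $w(x_\gamma)\ge1+t-t^2$ by Lemma \ref{mono} and \eqref{hook}. So $f$ is equivalent to $x_\gamma$, or $w(f)\ge1+t$.

Now let $f\in T$. A monomial of defect zero vanishes at $L\in\Oalm$ unless $\dim(L\cap W_j)=p_j$ for all $j$. For such $L$, let $L_j\in G(b_j,Q_j)$ be the image of $L\cap W_j$. Expanding block triangular determinants shows that $f(L)$ is the value of the tensor $f$ at $(L_1,\dots,L_s)$. The map $L\mapsto(L_1,\dots,L_s)$ is $P$-equivariant with homogeneous target, so its fibres have equal size. Comparing with $x_\alpha$, we see that $w(f)$ is the weight of $f$ in the tensor product of the $s$ Grassmann codes, divided by $\prod_jq^{a_jb_j}$. This gives the first assertion.

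If $f$ is not a product, then for some $j$ the matrix of its values, with rows indexed by $G(b_j,Q_j)$, has rank at least two. By averaging, a two-dimensional subcode of a code of minimum distance $d$ has support of size at least $(1+t)d$. So the matrix has at least $(1+t)q^{a_jb_j}$ nonzero rows. Each is a word of the tensor product of the other codes, and so has weight at least $\prod_{k\ne j}q^{a_kb_k}$. Hence $w(f)\ge1+t$.
\end{proof}

\section{A Classification of Low Weight Codewords of $C(\ell,m)$}

In this section, all weights are taken in Grassmann codes. Let $K\subseteq H\subseteq V$ with $\dim K\le\ell\le\dim H$. Inserting a basis of $K$ into $f|_H$ gives a form of degree $\ell-\dim K$ on $H/K$, which we call a \emph{subquotient} of $f$. It is reached by successive restrictions to hyperplanes and contractions $\iota_v$, and duality interchanges these two operations. A \emph{$(3,6)$-subquotient} is one of degree $3$ on a space of dimension $6$.

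Pulling a form back from $V/\langle v\rangle$ to $V$ multiplies its weight by $q^\ell$, and hence preserves $w$. Dually, $w(y\wedge g)=w(g|_{\ker y})$ for $0\ne y\in V^*$. Together with Lemma \ref{degen}, this gives
\begin{equation}\label{subq}
w(f)\ge w(g)\qquad\text{for every subquotient $g$ of $f$.}
\end{equation}

For a $2$-form $\omega$, the divided power $\omega^{(k)}$ is the form whose value at $(v_1,\dots,v_{2k})$ is the Pfaffian of $(\omega(v_i,v_j))$. If $\omega=\sum_iy_{2i-1}\wedge y_{2i}$, then $\omega^{(k)}$ is the sum of the products of $k$ distinct summands. We have $\iota_v\omega^{(k)}=\iota_v\omega\wedge\omega^{(k-1)}$.

\begin{definition}
A nonzero form is \emph{Pfaffian} if it can be written as
$$
f=c\,y_1\wedge\dots\wedge y_{\ell-2\lambda}\wedge\omega^{(\lambda)},\qquad c\in\Fq^\times,\quad y_i\in V^*.
$$
It has \emph{type} $(\lambda,\mu)$ if the restriction of $\omega$ to $\bigcap_i\ker y_i$ has rank $2(\lambda+\mu)$.
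\end{definition}

The possible types are those with $0\le2\lambda\le\ell$ and $0\le2\mu\le m-\ell$. The types with $\lambda\mu=0$ give the decomposable forms, and type $(1,1)$ gives the second minimum weight codewords of \cite{KS}.

Given a basis $y_1,\dots,y_\ell,z_1,\dots,z_{m-\ell}$ of $V^*$, the restriction of $f$ to the chart $y_1\wedge\dots\wedge y_\ell\ne0$ is a polynomial $F(M)=\sum_dF_d(M)$. Here $F_d$ is a linear combination of the $d\times d$ minors $[I|J]$ of $M$, and these coefficients determine $f$. If we fix the rows outside a set $I$, and let the rows in $I$ vary with support in a set $J$ of columns, we obtain the polynomial of a subquotient. For $|I|=|J|=3$, it is a $(3,6)$-subquotient.

\begin{lemma}\label{six}
Let $f$ be a $3$-form on a space of dimension $6$ having a linear factor.
\begin{enumerate}
\item[(i)] If $F=1+F_2+c\det$, then $c=0$ and the $3\times3$ matrix of coefficients of $F_2$ has rank at most one.
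\item[(ii)] If $F_0\ne0$ and $c\neq0$, then the form with polynomial $F+c\det$ has no linear factor.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), write $f=y_1\wedge y_2\wedge y_3+\sum_iy_i\wedge\phi_i+c\,z_1\wedge z_2\wedge z_3$, where the $\phi_i$ are $2$-forms in the $z_j$. Let $y+z$ be a linear factor, with $y$ and $z$ in the spans of the $y_i$ and of the $z_j$. Consider $(y+z)\wedge f=0$ according to the degree in the $z_j$. Degree one gives $z=0$, so we may take $y=y_1$. Degree two gives $\phi_2=\phi_3=0$, and degree three gives $c=0$.

For (ii), the same substitution from Remark \ref{normal} removes the linear terms of $F$ and of $F+c\det$. It fixes $z_1\wedge z_2\wedge z_3$, so the resulting cubic coefficients still differ by $c$. By (i), the two forms cannot both have a linear factor.
\end{proof}

\begin{lemma}\label{ranktwo}
If a linear map $\psi$ on $\bigwedge^2A$ has rank at least two, then so does its restriction to $\bigwedge^2A'$ for some three-dimensional $A'\subseteq A$.
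\end{lemma}

\begin{proof}
Suppose not. Choose basis vectors with $\psi(a\wedge b)$ and $\psi(c\wedge d)$ independent. Then $a,b,c,d$ are distinct. The image of each of $a\wedge c$, $a\wedge d$, $b\wedge c$, $b\wedge d$ is a multiple of both these vectors, and so is zero. But then $a\wedge(b+c)$ and $d\wedge(b+c)$ have independent images, a contradiction.
\end{proof}

Decomposability can be tested by mapping to $2$-forms in four variables \cite{KPRS}. The next theorem is an analogue for Pfaffian forms. Its proof works over any field.

\begin{theorem}\label{excluded}
A nonzero form is Pfaffian if and only if each of its $(3,6)$-subquotients has a linear factor.
\end{theorem}

\begin{proof}
Let $f$ be Pfaffian. Its restriction to a hyperplane is Pfaffian or zero. Consider a contraction by $v$. If all $y_i(v)$ vanish, then $\iota_vf$ is obtained, up to sign, by replacing $\omega^{(\lambda)}$ with $\iota_v\omega\wedge\omega^{(\lambda-1)}$ (it is zero if $\lambda=0$). Otherwise, we may assume that $y_1(v)=1$ and $y_i(v)=0$ for $i>1$. Identifying $V/\langle v\rangle$ with $\ker y_1$, the contraction then just deletes $y_1$. So all subquotients are Pfaffian or zero, and those of odd degree have a linear factor.

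Conversely, suppose that all $(3,6)$-subquotients have a linear factor. By Remark \ref{normal}, choose coordinates with $F_0=1$ and $F_1=0$. Regard the coefficients of $F_2$ as a bilinear form $\Phi$ on $\bigwedge^2\Fq^\ell\times\bigwedge^2\Fq^{m-\ell}$. We may change the bases of rows and of columns freely. Lemma \ref{six}(i) therefore shows that $\Phi$ has rank at most one on $\bigwedge^2A\times\bigwedge^2B$ for all three-dimensional subspaces $A$ and $B$. Applying Lemma \ref{ranktwo} to each argument in turn, we get $\rank\Phi\le1$. So $\Phi$ is the tensor product of two alternating forms, and in suitable bases
$$
F_2=\sum_{i\le\lambda}\sum_{j\le\mu}[2i-1,2i\,|\,2j-1,2j].
$$
Call the sets $\{2i-1,2i\}$, $i\le\lambda$, row pairs, and the sets $\{2j-1,2j\}$, $j\le\mu$, column pairs. The Pfaffian form
$$
g=\Big(\sum_{i\le\lambda}y_{2i-1}\wedge y_{2i}+\sum_{j\le\mu}z_{2j-1}\wedge z_{2j}\Big)^{(\lambda)}\wedge y_{2\lambda+1}\wedge\dots\wedge y_\ell
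$$
has polynomial $G=\sum[I|J]$, summed over the unions $I$ of row pairs and $J$ of column pairs with $|I|=|J|$. Thus $F$ and $G$ agree up to degree two.

Suppose that $F\ne G$, and let $[I|J]$ be a minor of least size $d\ge3$ occurring in $F-G$. On matrices supported in $I\times J$, we have $F-G=c[I|J]$ with $c\ne0$. List $I$ so that the row pairs contained in it come first, in positions $\{1,2\},\{3,4\},\dots$, and list $J$ likewise. Let $M_1$ be the matrix with entry $1$ in the $k$th row of $I$ and the $(k+1)$st column of $J$ for $1\le k\le d-3$, and with zeros elsewhere. A nonempty union of pairs starts in an odd position. So $M_1$ matches no nonempty union of row pairs with a union of column pairs, and $G(M_1)=1$.

Now add to $M_1$ a variable $3\times3$ matrix $M'$, placed in the unused rows of $I$ and columns of $J$. This gives $(3,6)$-subquotients of $f$ and $g$. Their polynomials have constant term $1$ and differ by $\pm c\det M'$, and both subquotients have a linear factor. This contradicts Lemma \ref{six}(ii). Hence $f=g$.
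\end{proof}

\begin{lemma}\label{pfweight}
A Pfaffian form of type $(\lambda,\mu)$ has $w=\gb{\lambda+\mu}{\lambda}_{q^{-2}}$. This number is symmetric in $\lambda$ and $\mu$, and for $1\le\lambda\le\mu$ it increases strictly in the lexicographic order of $(\lambda,\mu)$. It is less than $\tau$ if $q\ge3$ or $\min(\lambda,\mu)\le1$, and greater than $\tau$ otherwise.
\end{lemma}

\begin{proof}
Put $\theta=t^2$ and $n=\lambda+\mu$. We may remove the factors $y_i$ and the radical, and take $f=\omega^{(\lambda)}$ on a symplectic space of dimension $2n$. Its support is the set of nondegenerate $2\lambda$-dimensional subspaces. Since $|\mathrm{Sp}_{2n}(q)|=q^{n(2n+1)}\prod_{i=1}^n(1-\theta^i)$, Witt's theorem gives
$$
\wt(f)=\frac{|\mathrm{Sp}_{2n}(q)|}{|\mathrm{Sp}_{2\lambda}(q)|\,|\mathrm{Sp}_{2\mu}(q)|}=q^{4\lambda\mu}\prod_{i=1}^\lambda\frac{1-\theta^{\mu+i}}{1-\theta^i}.
$$
The last product increases with $\mu$ and stays below $\prod_{i\le\lambda}(1-\theta^i)^{-1}$. The value for type $(\lambda+1,\lambda+1)$ exceeds this bound, because
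$$
\prod_{i\ge\lambda+2}(1-\theta^i)\ge1-\frac{\theta^{\lambda+2}}{1-\theta}>1-\theta^{\lambda+1}.
$$
This proves the ordering.

In the same way, $\prod_{i\ge1}(1-\theta^i)\ge1-\theta-\theta^2$. For $q\ge3$ we have
$$
\tau(1-t^2-t^4)=1+t^3(1-2t-2t^2-t^3+t^6)>1,
$$
so $w<\tau$. For $q=2$ we have $\tau=43/32$. Then $w<4/3<\tau$ if $\min(\lambda,\mu)\le1$, and $w\ge1+\theta+2\theta^2=11/8>\tau$ otherwise.
\end{proof}

\begin{theorem}\label{grass}
A nonzero codeword $f$ of $C(\ell,m)$ has $w(f)<\tau$ if and only if $f$ is Pfaffian of some type $(\lambda,\mu)$, where $\min(\lambda,\mu)\le1$ if $q=2$. It has $w(f)=\tau$ if and only if $f$ is split.
\end{theorem}

\begin{proof}
Pfaffian forms are covered by Lemma \ref{pfweight}, and split forms have $w=\tau$ by Theorem \ref{nogin}. If $f$ is not Pfaffian, then Theorems \ref{excluded} and \ref{nogin} and inequality \eqref{subq} give $w(f)\ge\tau$.

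Suppose that equality holds. Then $f$ has a split $(3,6)$-subquotient, and every restriction and contraction leading to it preserves $w$. Duality preserves split forms. It is therefore enough to prove the following: if $H$ is a hyperplane such that $f|_H$ is split and $w(f|_H)=w(f)$, then $f$ is split.

Choose coordinates with $H=\ker x_m$ and $f=g+x_m\wedge g'$, where $g$ and $g'$ do not involve $x_m$ and $g=x_S\wedge(x_A+x_B)$. Here $S,A,B$ are disjoint and $|A|=|B|=3$. Define $\psi:\bigwedge^{\ell-1}H\to H^*$ by $\psi(\xi)=g(\xi\wedge\cdot\,)$. By the strictness assertion of Lemma \ref{degen}, $g'$ vanishes on the decomposable elements of $\ker\psi$.

The space $\ker\psi$ is spanned by the standard basis vectors $e_R$ that it contains, together with the vectors $e_{S\setminus\{j\}}\wedge(e_A-e_B)$, $j\in S$. Modulo the former, the latter are equal to
$$
e_{S\setminus\{j\}}\wedge(e_{A_1}-e_{B_1})\wedge(e_{A_2}+e_{B_2})\wedge(e_{A_3}+e_{B_3}),
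$$
which are decomposable. So $g'$ vanishes on $\ker\psi$, and hence lies in the image of the transpose of $\psi$. That is, $g'=\iota_vg$ for some $v\in H$. Then $\iota_{e_m-v}f=0$. Thus $f$ is the pullback of $f|_H$ under the projection along $e_m-v$, and is split.
\end{proof}

For example, if $2\le\ell\le m-\ell$ and $m-\ell\ge4$, then the third minimum weight of $C(\ell,m)$ is $q^\delta+q^{\delta-2}+q^{\delta-4}$. It is attained exactly by the Pfaffian forms of types $(1,2)$ and $(2,1)$.

\section{Characterization of Low Weight Codewords of Schubert Codes}

\begin{theorem}\label{low}
A nonzero codeword $f$ of $\Calm$ has weight at most $\tau q^\delta$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] It is a product $f_1\wedge\dots\wedge f_s$ in which one factor $f_j$ is listed in Theorem \ref{grass} and the others are decomposable. In this case $w(f)=w(f_j)$.
\item[(ii)] We have $q=2$ and $b_j=a_{j+1}=1$ for some $j$, and $f$ is equivalent to $x_{[\mathbf u_j]}$ or, provided $a_j,b_{j+1}\ge2$, to $x_{[2\mathbf u_j]}$. The normalized weights are $5/4$ and $\tau$, respectively.
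\end{enumerate}
\end{theorem}

\begin{proof}
Since $\tau<1+t$, Theorem \ref{reduce} applies. A factor that is not decomposable has $w\ge1+t^2$, and $(1+t^2)^2>\tau$. So the products with $w\le\tau$ are those in (i).

It remains to find the defects $\epsilon\ne0$ with $\nu(\epsilon)\le\tau$. If $q\ge3$, there are none, as $1+t-t^2>\tau$. Let $q=2$. By \eqref{hook}, $\nu(\mathbf u_j)=5/4$ if $b_j=a_{j+1}=1$, and $\nu(\mathbf u_j)\ge11/8>\tau$ otherwise. So $\epsilon$ is supported on indices with $b_j=a_{j+1}=1$. For such indices $j<k$, we use the rank conditions described before \eqref{hook}.

If $k>j+1$, then $\epsilon=\mathbf u_j+\mathbf u_k$ gives two independent $2\times2$ blocks of rank at most one, so $\nu=25/16>\tau$. If $k=j+1$, it gives a $2\times3$ and a $3\times2$ block of rank at most one, which share a $2\times2$ block. The shared block is zero in $16$ solutions and nonzero in $9\cdot4$, so $\nu=52/2^5>\tau$. Finally, $2\mathbf u_j$ is a defect exactly when $a_j,b_{j+1}\ge2$. It gives a singular $3\times3$ block, so $\nu=(512-168)/2^8=\tau$. The strict monotonicity in Lemma \ref{mono} excludes all other defects.
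\end{proof}

If $s=1$ and $\min(a_1,b_1)=1$, then $\Calm$ is a simplex code and has only one nonzero weight. The next theorem covers all other Schubert codes.

\begin{theorem}\label{second}
Suppose that $s\ge2$ or $a_1,b_1\ge2$.
\begin{enumerate}
\item[(i)] If $a_j,b_j\ge2$ for some $j$, then the second minimum weight of $\Calm$ is $q^\delta+q^{\delta-2}$. It is attained exactly by the products with one Pfaffian factor of type $(1,1)$ and all other factors decomposable, together with, for $q=2$, the codewords equivalent to some $x_{[\mathbf u_j]}$ with $b_j=a_{j+1}=1$.
\item[(ii)] Suppose that (i) does not apply and that $\min(b_j,a_{j+1})=1$ for some $j<s$. Let $c$ be the least value of $b_j+a_{j+1}$ over these $j$. Then the second minimum weight is $q^\delta+q^{\delta-1}-q^{\delta-c}$. It is attained exactly by the codewords equivalent to $x_{[\mathbf u_j]}$, where $j$ is one of these indices and $b_j+a_{j+1}=c$.
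\item[(iii)] In the remaining case, $s=2$, $a_1=b_2=1$ and $b_1,a_2\ge2$. The second minimum weight is $q^\delta+q^{\delta-1}$, and it is attained exactly by the tensors of rank two in $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{low} and Lemma \ref{pfweight}. If (i) does not apply, each $G(b_j,Q_j)$ is a projective space, and all products have $w=1$. Part (ii) then follows from Theorem \ref{reduce}, Lemma \ref{mono} and \eqref{hook}.

In the remaining case, $b_j\ge2$ for $j<s$ and $a_j\ge2$ for $j>1$. Since (i) does not apply, this forces $s=2$ and $a_1=b_2=1$. By Lemmas \ref{mono} and \ref{gap}, a codeword outside $T$ has $w\ge\nu(\mathbf u_1)>1+t$. By the proof of Theorem \ref{reduce}, weights in $T$ are computed in a tensor product of two simplex codes. There a tensor of rank $r$ has $w=1+t+\dots+t^{r-1}$.
\end{proof}

We now count the Pfaffian forms and all the classes occurring in Theorem \ref{second}.

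\begin{theorem}\label{count}
Put $g_k=\gb{a_k+b_k}{b_k}_q$.
\begin{enumerate}
\item[(i)] Let $(\lambda,\mu)$ be a possible type with $\lambda,\mu\ge1$, and let $n=\lambda+\mu$. The number of Pfaffian $\ell$-forms of this type on $V$ is
$$
R_{\lambda,\mu}(\ell,m)=\gb{m}{\ell-2\lambda}_q\gb{m-\ell+2\lambda}{2n}_q\,q^{n(n-1)}\prod_{i=1}^n(q^{2i-1}-1).
$$
The number of products in $\Calm$ whose $j$th factor has type $(\lambda,\mu)$ and whose other factors are decomposable is $R_{\lambda,\mu}(b_j,a_j+b_j)\prod_{k\ne j}g_k$.
\item[(ii)] The number of codewords equivalent to $x_{[\mathbf u_j]}$ is
$$
(q-1)\,q^{(b_j+1)(a_{j+1}+1)}\gb{a_j+b_j}{b_j+1}_q\gb{a_{j+1}+b_{j+1}}{b_{j+1}-1}_q\prod_{k\ne j,j+1}g_k .
$$
\item[(iii)] In Theorem \ref{second}(iii), the number of second minimum weight codewords is $\gb{b_1+1}{2}_q\gb{a_2+1}{2}_q(q^2-1)(q^2-q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $H=\bigcap_i\ker y_i$, and let $K$ be the radical of $\omega|_H$. Work on $H/K$, and use a symplectic basis adapted to a given nonzero vector or linear form. Since $1\le\lambda\le n-1$, one sees that $\omega^{(\lambda)}$ has no linear factor, and that for $v\ne0$ the linear factors of $\iota_v\omega^{(\lambda)}$ are exactly the nonzero multiples of $\iota_v\omega$. Consequently, $f$ determines $H$ as the common kernel of its linear factors, and $K$ as $\{v:\iota_vf=0\}$. It also determines all the lines $\langle\iota_v\omega\rangle$, and hence determines $\omega$ on $H/K$ up to a scalar. Conversely, these data determine $f$ up to a scalar. So the number of forms is the number of flags $K\subset H$ times the number of nondegenerate alternating forms on $\Fq^{2n}$, which is $R_{\lambda,\mu}(\ell,m)$. The count of products follows, as the factors are determined up to scalars.

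For (ii), put $\gamma=\gamma(\mathbf u_j)$. The block diagonal subgroup of $P$ and the scalars take $x_\gamma$ to all products of decomposable forms of degrees $|\gamma\cap J_k|$. Their number is the stated expression without the power of $q$. The unipotent radical of $P$ fixes the component of defect $\mathbf u_j$. It adds to $x_\gamma$ an arbitrary combination of the $(b_j+1)(a_{j+1}+1)$ monomials obtained by replacing an element of $\gamma\cap J_j$ with an element of $J_{j+1}\setminus\gamma$. All other terms it produces have a negative entry in their defect, and so lie in $N$. This proves (ii).

Part (iii) is the number of $(b_1+1)\times(a_2+1)$ matrices of rank two.
\end{proof}

\begin{remark}
The number $R_{1,1}(\ell,m)$ agrees with the count in \cite{KS}. Theorem \ref{higher} reduces each $d_r$ to a finite problem about lower sets. We do not give a closed formula for its solution, nor do we classify the subcodes attaining $d_r$ for $r\ge2$.
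\end{remark}

\begin{thebibliography}{99}

\bibitem{BGW} D. Bulavka, F. Gandini and R. Woodroofe, \emph{A Hilton--Milner theorem for exterior algebras}, arXiv:2406.17857.

\bibitem{DD} M. Datta and T. Dutta, \emph{The second minimum weight of Grassmann codes}, arXiv:2508.18844.

\bibitem{DDJ} M. Datta, T. Dutta and T. Johnsen, \emph{Towards the characterization of minimum weight codewords of Schubert codes}, arXiv:2603.14247.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford (2) 12 (1961), 313--320.

\bibitem{GJPP} S. R. Ghorpade, T. Johnsen, A. R. Patil and H. K. Pillai, \emph{Higher weights of Grassmann codes in terms of properties of Schubert unions}, arXiv:1105.0087.

\bibitem{GL} S. R. Ghorpade and G. Lachaud, \emph{Higher weights of Grassmann codes}, in: Coding Theory, Cryptography and Related Areas, Springer, 2000, 122--131.

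\bibitem{GPP} S. R. Ghorpade, A. R. Patil and H. K. Pillai, \emph{Decomposable subspaces, linear sections of Grassmann varieties, and higher weights of Grassmann codes}, Finite Fields Appl. 15 (2009), 54--68.

\bibitem{GS} S. R. Ghorpade and P. Singh, \emph{Minimum distance and the minimum weight codewords of Schubert codes}, Finite Fields Appl. 49 (2018), 1--28.

\bibitem{HJR} J. P. Hansen, T. Johnsen and K. Ranestad, \emph{Schubert unions in Grassmann varieties}, Finite Fields Appl. 13 (2007), 738--750; longer version, arXiv:math/0503121.

\bibitem{KP} K. V. Kaipa and H. K. Pillai, \emph{Weight spectrum of codes associated with the Grassmannian $G(3,7)$}, IEEE Trans. Inform. Theory 59 (2013); arXiv:1203.0290.

\bibitem{KPRS} A. Kasman, K. Pedings, A. Reiszl and T. Shiota, \emph{Universality of rank 6 Pl\"ucker relations and Grassmann cone preserving maps}, Proc. Amer. Math. Soc. 136 (2008), 77--87.

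\bibitem{KS} M. Khaneja and P. Singh, \emph{Minimum Schubert codewords and second-minimum Grassmann codewords}, arXiv:2609.04916.

\bibitem{Kn} A. Knutson, \emph{Schubert calculus and shifting of interval positroid varieties}, arXiv:1408.1261.

\bibitem{N1} D. Yu. Nogin, \emph{Codes associated to Grassmannians}, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, 1996, 145--154.

\bibitem{N2} D. Yu. Nogin, \emph{The spectrum of codes associated with the Grassmannian variety $G(3,6)$}, Problems Inform. Transmission 33 (1997), 114--123.

\bibitem{PS} F. Pi\~nero and P. Singh, \emph{A note on the weight spectrum of the Schubert code $C_\alpha(2,m)$}, Des. Codes Cryptogr. 86 (2018).

\bibitem{X} X. Xiang, \emph{On the minimum distance conjecture for Schubert codes}, IEEE Trans. Inform. Theory 54 (2008), 486--488.

\end{thebibliography}

\end{document}
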